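\documentclass{amsart}

\usepackage{amssymb}

\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calI}{{\mathcal I}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\OO}{{\mathcal O}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}

\begin{document}

\title{Ample filters and discriminants}
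\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a proper scheme over a noetherian ring. Keeler showed that four
natural notions of ampleness agree for a filter of invertible sheaves on $X$.
We give a short proof of his theorem, including a proof of the Fujita Vanishing
Theorem over a noetherian ring on which it rests. The main point is that, in
positive characteristic, the discriminant of a Noether normalization kills the
higher cohomology of every ample invertible sheaf. No resolution or alteration
of singularities, Kodaira vanishing, duality, or intersection theory is used.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

The ampleness of an invertible sheaf $\LL$ on a proper scheme can be read from
the sequence $\LL, \LL^2, \dots$ in several ways, for instance through vanishing
of cohomology or through global generation. The twisted homogeneous coordinate
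rings of \cite{AV} lead to sequences of invertible sheaves which are not the
powers of any one sheaf. In \cite{Ke}, Keeler proved that the usual criteria
remain equivalent even when the sheaves are entirely unrelated to one another.

We use his terminology. A \emph{filter} is a nonempty partially ordered set in
which any two elements have a common strict upper bound, and a \emph{filter of
invertible sheaves} is a family $\{\LL_\alpha\}$ indexed by a filter. A statement
holds \emph{for $\alpha \gg 0$} if, for some $\alpha_0$, it holds for all
$\alpha \geq \alpha_0$. Finitely many statements which hold for $\alpha \gg 0$
hold simultaneously for $\alpha \gg 0$. The purpose of this paper is to give a
simpler proof of

\begin{theorem}\label{th:main} {\upshape \cite[Thm.~1.3]{Ke}}
Let $A$ be a noetherian ring and let $X$ be a proper $A$-scheme. For a filter
$\{\LL_\alpha\}$ of invertible sheaves on $X$, these conditions are equivalent.
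\begin{enumerate}
\renewcommand{\theenumi}{A\arabic{enumi}}
\item\label{A1} If $\F$ is coherent, then for $\alpha \gg 0$ we have
$H^q(X, \F \otimes \LL_\alpha) = 0$ for all $q > 0$. (One then calls
$\{\LL_\alpha\}$ an \emph{ample filter}.)
\item\label{A2} If $\F \to \G$ is a surjection of coherent sheaves, then
\[
H^0(X, \F \otimes \LL_\alpha) \to H^0(X, \G \otimes \LL_\alpha)
\]
is surjective for $\alpha \gg 0$.
\item\label{A3} If $\F$ is coherent, then $\F \otimes \LL_\alpha$ is globally
generated for $\alpha \gg 0$.
\item\label{A4} If $\calH$ is invertible, then $\calH \otimes \LL_\alpha$ is
ample for $\alpha \gg 0$.
\end{enumerate}
\end{theorem}

The difficulty lies in passing from \eqref{A4} to \eqref{A1}. This calls for a
form of Serre vanishing whose bound is unaffected by an additional ample twist.

\begin{theorem}\label{th:vanishing} {\upshape (Cf.\ \cite[Thm.~1.5]{Ke})}
Let $A$ be a noetherian ring, let $X \subset \PP^n_A$ be a closed subscheme, and
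let $\F$ be a coherent sheaf on $X$. There is an integer $m_0$ such that
\[
H^q(X, \F(m) \otimes \calN) = 0
\]
whenever $q > 0$, $m \geq m_0$, and $\calN$ is an ample invertible sheaf on $X$.
\end{theorem}

Over an algebraically closed field this is due to Fujita \cite[\S5]{Fuj}; see
also \cite[Theorem~1.4.35]{Laz}. (It is usually stated for numerically effective
$\calN$; see Remark~\ref{rem:nef}.) His proof uses the trace of Frobenius on a
dualizing sheaf in characteristic $p$, and it uses resolution of singularities
and vanishing of Kodaira type in characteristic $0$. Keeler's extension to
noetherian rings depends on de~Jong's alterations, Kodaira vanishing in the form
given by Deligne and Illusie, a relative Theorem of the Base, and Kleiman's
bounds for numerically trivial sheaves. The other implications of
Theorem~\ref{th:main} are obtained in \cite{Ke} from the Theorem of the Base and
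Kleiman's criterion for ampleness. The later generalization over a field in
\cite{Ke2} also relies on alterations and on vanishing of Kodaira type.

We need none of these tools. In their place we use a single section of some
$\OO(c)$, namely the discriminant $\delta$ of a separable projection of a variety
onto projective space. In \S\ref{S:disc} an explicit formula shows that, in
characteristic $p$, multiplication by $\delta$ factors through every power of
Frobenius. It therefore kills the higher cohomology of all ample invertible
sheaves at once, which reduces the vanishing problem to the divisor $\delta = 0$.
The formation of $\delta$ commutes with specialization, so in \S\ref{S:fibers}
this induction gives one bound for all fibers of a suitable family, whatever
their characteristic. Theorem~\ref{th:vanishing} follows in \S\ref{S:vanishing},
and Theorem~\ref{th:main} in \S\ref{S:filters}. We quote only foundational
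material from \cite{EGA} and \cite{Ha}, chiefly Serre's theorems, spreading out,
generic flatness, and cohomology and base change.

Several of the ideas are borrowed. Lemma~\ref{lem:phi} is a graded form of the
theorem of Hochster and Huneke that discriminants yield test elements in tight
closure theory \cite[\S6]{HH}, \cite{Ho}; elements which serve in all fibers of a
family are their universal test elements \cite[\S2.4]{HH0}. The deduction of
Proposition~\ref{prop:kill} from the lemma is the argument of Mehta and
Ramanathan for Frobenius split varieties \cite{MR}, with $\delta$ in place of
$1$. Closest in method is the work of Chardin
\cite[Propositions~2.3, 3.1, Theorem~4.4]{Ch}, who bounds the regularity of a
homogeneous coordinate ring over a field by cutting with test elements from the
Jacobian ideal. Descent to finitely generated $\ZZ$-algebras, and induction on
the complement of an affine open set, are both used in \cite[\S\S5--6]{Ke}. What
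is new here, as far as we know, is the use of a test element to obtain vanishing
uniformly in the ample sheaf and over the base.

All rings are commutative. A sheaf on a closed subscheme is identified with its
direct image, and a ring used as a subscript denotes base change.

\section{Discriminants and Frobenius}\label{S:disc}

In this section we show that a discriminant annihilates the cohomology of ample
invertible sheaves. It will be enough to do so over a finite field.

\begin{notation}\label{not:disc}
Let $k$ be a field and let $P = k[x_0, \dots, x_d]$ be a polynomial ring with its
usual grading and with fraction field $E$. Let $R$ be a graded $k$-algebra,
generated in degree one, which contains $P$ as a graded subalgebra and is a
finite torsion-free $P$-module. Set $L = R \otimes_P E \supset R$, and let
$\Tr \colon L \to E$ be the trace. Choose an $E$-basis $b_1, \dots, b_r$ of $L$
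consisting of homogeneous elements of $R$, and put
\[
\delta = \det\bigl(\Tr(b_i b_j)\bigr), \qquad c = 2 \sum_i \deg b_i .
\]
\end{notation}

For $u \in R$, the eigenvalues of multiplication by $u$ are integral over the
normal domain $P$, so $\Tr(u) \in P$. If $u$ is homogeneous, the diagonal entries
of its matrix in the basis $\{b_i\}$ are homogeneous rational functions of degree
$\deg u$. Thus $\Tr(R_j) \subset P_j$, and $\delta \in P_c$.

\begin{lemma}\label{lem:phi}
In Notation~\ref{not:disc}, suppose that $k$ is finite of characteristic $p$ and
that $\delta \neq 0$. For each $Q = p^e$ there is an additive map
$\phi \colon R \to R$ such that
\[
\phi(u^Q v) = u\,\phi(v), \qquad \phi(1) = \delta, \qquad
\phi(R_{Qj}) \subset R_{j+c}
\]
for all $u, v \in R$ and $j \geq 0$.
\end{lemma}
\begin{proof}
Let $\lambda \colon P \to P$ be the additive map which sends a term
$a x_0^{n_0} \cdots x_d^{n_d}$ to its $Q$th root if $Q$ divides every $n_i$, and
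to $0$ otherwise. Then $\lambda(P_{Qj}) \subset P_j$, $\lambda(1) = 1$, and
$\lambda(g^Q h) = g \lambda(h)$. The rule $\lambda(h/g^Q) = \lambda(h)/g$ extends
$\lambda$ to $E$, where the last identity still holds.

Since $\delta \neq 0$, the basis $\{b_i\}$ has a dual basis $\{b_i^*\}$ for the
trace form. Define an additive map $\psi \colon L \to L$ by
\begin{equation}\label{eq:psi}
\psi(v) = \sum_i \lambda\bigl(\Tr(v\, b_i^Q)\bigr)\, b_i^* .
\end{equation}
Considering eigenvalues, we have $\Tr(b_i^Q) = \Tr(b_i)^Q$. Hence
$\psi(1) = \sum_i \Tr(b_i) b_i^* = 1$. Given $u \in L$, set
$a_{ij} = \Tr(u b_i b_j^*)$, so that $u b_i = \sum_j a_{ij} b_j$ and
$u b_j^* = \sum_i a_{ij} b_i^*$. Then $u^Q b_i^Q = \sum_j a_{ij}^Q b_j^Q$, and so
\[
\psi(u^Q v) = \sum_{i,j} a_{ij}\, \lambda\bigl(\Tr(v\, b_j^Q)\bigr)\, b_i^*
= \sum_j \lambda\bigl(\Tr(v\, b_j^Q)\bigr)\, u b_j^* = u\,\psi(v).
\]

By Cramer's rule, $\delta b_i^*$ lies in $\sum_j P b_j \subset R$ and is
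homogeneous of degree $c - \deg b_i$. The coefficient of $b_i^*$ in
\eqref{eq:psi} lies in $P$ when $v \in R$, and in $P_{j + \deg b_i}$ when
$v \in R_{Qj}$. So we may take $\phi = \delta\psi\vert_R$.
\end{proof}

The map $\phi$ depends on $Q$, but $\delta$ does not. We are therefore free to
choose $Q$ after the ample sheaf has been given.

\begin{proposition}\label{prop:kill}
Under the hypotheses of Lemma~\ref{lem:phi}, let $Y = \Proj R$ and let $\calN$ be
any ample invertible sheaf on $Y$. For $q > 0$, the multiplication map
\[
\delta \colon H^q(Y, \calN) \to H^q(Y, \calN(c))
\]
is zero.
\end{proposition}
\begin{proof}
By Serre vanishing, choose $Q = p^e$ with $H^q(Y, \calN^Q) = 0$. Let
$F \colon Y \to Y$ be the $e$th power of the absolute Frobenius morphism, and
take $\phi$ from Lemma~\ref{lem:phi}. On the open sets $D_+(y)$ with $y \in R_1$,
the rules
\[
v/y^{Qj} \mapsto \phi(v)/y^j, \qquad v \in R_{Qj},
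\]
are well defined and agree on overlaps, because $\phi(u^Q v) = u\phi(v)$. For the
same reason they give an $\OO_Y$-linear map $F_* \OO_Y \to \OO_Y(c)$. The
composite $\OO_Y \to F_*\OO_Y \to \OO_Y(c)$ is multiplication by
$\phi(1) = \delta$. Tensoring with $\calN$, we see that the map in the statement
factors through
\[
H^q(Y, \calN \otimes F_* \OO_Y) \cong H^q(Y, F_* F^* \calN)
\cong H^q(Y, \calN^Q) = 0. \qedhere
\]
\end{proof}

\section{Vanishing on fibers}\label{S:fibers}

We now prove a vanishing theorem over a field, with a bound which survives
specialization. We begin by recalling a standard filtration and the standard
facts about spreading out.

\begin{lemma}\label{lem:filtration}
Let $A$ be a noetherian ring and let $X \subset \PP^n_A$ be a closed subscheme.
Each coherent sheaf on $X$ has a finite filtration with successive quotients of
the form $\OO_Y(j)$, where $Y \subset X$ is an integral closed subscheme and
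$j \in \ZZ$.
\end{lemma}
\begin{proof}
Write the sheaf as $\widetilde{M}$ for a finitely generated graded module $M$
over the homogeneous coordinate ring of $X$, and sheafify a graded prime
filtration of $M$ \cite[Proposition~I.7.4]{Ha}.
\end{proof}

\begin{definition}
Let $K$ be a field, let $X \subset \PP^n_K$ be a closed subscheme, and let $\F$
be a coherent sheaf on $X$. A \emph{model} of $(X, \F)$ consists of a finitely
generated $\ZZ$-subalgebra $B \subset K$, a closed subscheme
$X_B \subset \PP^n_B$, and a coherent sheaf $\F_B$ on $X_B$, whose base change to
$K$ is $(X, \F)$. The model is \emph{good} if there is an integer $m_0$ such that
\begin{equation}\label{eq:good}
H^q(X_k, \F_k(m) \otimes \calN) = 0, \quad q > 0,\ m \geq m_0,
\end{equation}
for every homomorphism from $B$ to a field $k$ and every ample invertible sheaf
$\calN$ on $X_k$.
\end{definition}

To \emph{enlarge} $B$ is to change base to a larger finitely generated subring of
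$K$. This clearly preserves goodness. We will use three facts.
\begin{enumerate}
\renewcommand{\theenumi}{S\arabic{enumi}}
\item\label{S1} Models exist, and any two become isomorphic after enlarging their
rings. Finitely many given closed subschemes of $X$, coherent sheaves, and
surjections between these sheaves are defined over $B$ after enlarging $B$
\cite[$\mathrm{IV}_3$, 8.5, 8.6]{EGA}.
\item\label{S2} Given a homomorphism from $B$ to a field $k$, each ample
invertible sheaf on $X_k$ comes from an ample invertible sheaf on $X_C$, for some
finitely generated $B$-subalgebra $C \subset k$
\cite[$\mathrm{IV}_3$, 8.5.2, 8.5.5, 8.10.5.2]{EGA}.
\item\label{S3} A coherent sheaf on a scheme of finite type over a noetherian
domain becomes flat over that domain once a suitable non-zero element is inverted
\cite[$\mathrm{IV}_2$, 6.9.1]{EGA}.
\end{enumerate}

\begin{lemma}\label{lem:finite}
If a model satisfies \eqref{eq:good}, with a single $m_0$, whenever the field $k$
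is finite, then the model is good.
\end{lemma}
\begin{proof}
Given an arbitrary $k$ and an ample $\calN$ on $X_k$, choose $C \subset k$ and an
ample $\calN_C$ as in \eqref{S2}. By \eqref{S3} we may assume that $\F_C$ is flat
over $C$. The domain $C$ is finitely generated over $\ZZ$, so its residue field
at any maximal ideal is finite. For $m \geq m_0$, the higher cohomology of
$\F_C(m) \otimes \calN_C$ thus vanishes on a closed fiber. By semicontinuity
\cite[Theorem~III.12.8]{Ha} it vanishes on the generic fiber, and hence on $X_k$
by flat base change.
\end{proof}

\begin{proposition}\label{prop:model}
Let $K$ be an algebraically closed field, let $X \subset \PP^n_K$ be a closed
subscheme, and let $\F$ be a coherent sheaf on $X$. Then $(X, \F)$ has a good
model.
\end{proposition}
\begin{proof}
Having a good model is preserved by twisting with $\OO(j)$, and by direct image
from a closed subscheme, since ample sheaves restrict to ample sheaves. It is
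also preserved by extensions. Indeed, given $0 \to \F' \to \F \to \F'' \to 0$,
use \eqref{S1} and \eqref{S3} to descend the surjection to $\F_B \to \F''_B$ with
$\F''_B$ flat over $B$, and let $\F'_B$ be the kernel. The resulting sequence
stays exact under every base change. If $\F'$ and $\F''$ have good models, then
after enlarging $B$ both $\F'_B$ and $\F''_B$ are good, and so is $\F_B$.

We induct on $d = \dim X$, starting from the empty scheme. By
Lemma~\ref{lem:filtration} and the paragraph above, we may assume that $X$ is
integral and $\F = \OO_X$. Let $R = K[y_0, \dots, y_n]/I$ be the homogeneous
coordinate ring of $X$, and let $L$ be its fraction field. Since $K$ is perfect,
$\Omega_{L/K}$ has dimension $d+1$ over $L$, and it is spanned by the
differentials of the $y_l$. So $d+1$ general linear forms $x_0, \dots, x_d$ have
no common zero on $X$, and their differentials are a basis of $\Omega_{L/K}$.
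Then $R$ is finite over the polynomial ring $P = K[x_0, \dots, x_d]$, and $L$ is
separable over the fraction field of $P$. Take $b_i$, $\delta$, $c$ as in
Notation~\ref{not:disc}. Separability gives $\delta \neq 0$, and the identity
$\delta u = \sum_i \Tr(u b_i)\, \delta b_i^*$ gives
$\delta R \subset \sum_i P b_i$.

Next we spread out. Let $B$ contain the coefficients of the $x_i$, the $b_i$,
$\delta$, and a finite set of homogeneous generators of $I$. Let $R_B$ be the
quotient of $B[y_0, \dots, y_n]$ by those generators, and put $X_B = \Proj R_B$
and $P_B = B[x_0, \dots, x_d]$. Enlarging $B$, we arrange that
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item\label{Ca} $R_B$ and $R_B/\delta R_B$ are flat over $B$, and some
coefficient of $\delta$ is a unit;
\item\label{Cb} $R_B$ is finite over $P_B$, and
$\delta R_B \subset \sum_i P_B b_i$;
\item\label{Cc} $D_B = \Proj (R_B/\delta R_B)$, with its structure sheaf, is a
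good model, say with bound $m_1$.
\end{enumerate}
Here \eqref{Ca} comes from \eqref{S3}, and it implies $R_B \subset R$. For
\eqref{Cb}, adjoin the coefficients of integral equations for the $y_l$ over $P$,
and then those needed to write $\delta g \in \sum_i P b_i$ for each of the
finitely many module generators $g$. Finally \eqref{Cc} is the induction
hypothesis, as $\dim D_K < d$.

Because $R_B \subset R$, the element $\delta$ is a non-zero-divisor on $R_B$, and
$R_B[1/\delta]$ is free over $P_B[1/\delta]$ on the basis $\{b_i\}$, with
discriminant $\delta$. Both statements persist under any homomorphism from $B$ to
a finite field $k$, the first by the flatness of $R_B/\delta R_B$. Thus
$R_k \subset R_k[1/\delta]$ is a finite torsion-free $P_k$-module, and the images
of the $b_i$ are a basis as in Notation~\ref{not:disc}. Their discriminant is the
image of $\delta$, which is non-zero by \eqref{Ca}. So
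Proposition~\ref{prop:kill} applies to $X_k$.

Let $\calN$ be ample on $X_k$, let $q > 0$, and let $m \geq \max\{c, m_1\}$. In
the exact sequence
\[
H^q(X_k, \calN(m-c)) \xrightarrow{\ \delta\ } H^q(X_k, \calN(m))
\longrightarrow H^q(D_k, \calN(m)\vert_{D_k}),
\]
the first map is zero since $\calN(m-c)$ is ample, and the last group is zero by
\eqref{Cc}. Hence the middle group vanishes. The bound $\max\{c, m_1\}$ depends
neither on $B \to k$ nor on $\calN$, so the model is good by
Lemma~\ref{lem:finite}.
\end{proof}

\section{Vanishing over a noetherian ring}\label{S:vanishing}

Proposition~\ref{prop:model} controls the cohomology over a dense open subset of
the base. Noetherian induction takes care of the rest.

\begin{proof}[Proof of Theorem~\ref{th:vanishing}]
We may assume that the theorem holds for every closed subscheme of $X$ other than
$X$. Its conclusion is preserved by twists, extensions, and direct images from
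closed subschemes. So by Lemma~\ref{lem:filtration} we may assume that $X$ is
integral and $\F = \OO_X$. Replacing $A$ by its image in $H^0(X, \OO_X)$, we may
also assume that $A$ is a domain whose non-zero elements act injectively on
$\OO_X$.

Let $K$ be an algebraic closure of the fraction field of $A$. By
Proposition~\ref{prop:model}, the pair $(X_K, \OO_{X_K})$ has a good model $X_B$,
with some bound $m_0$. By \eqref{S1} we may assume that $X_B$ is defined by the
same equations as $X$. The ring $A' = A[B] \subset K$ is generated over $A$ by
finitely many algebraic elements. Using also \eqref{S3}, we can therefore choose
$0 \neq a \in A$ such that $A'[1/a]$ is integral over $A[1/a]$ and $X_{A[1/a]}$
is flat over $A[1/a]$. Increase $m_0$ so that it is also a bound for $\OO_Z$,
where $Z \subsetneq X$ is the closed subscheme defined by $a$.

Fix $q > 0$, $m \geq m_0$, and an ample $\calN$ on $X$, and consider the finite
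$A$-module $M = H^q(X, \calN(m))$. Every point $s \in \Spec A[1/a]$ lies below a
point of $\Spec A'[1/a]$. If $k$ is the residue field of the latter, then
$X_{k(s)} \times_{k(s)} k = X_B \times_B k$. Since $X_B$ is good, the $q$th
cohomology of $\calN(m)$ vanishes on each such fiber $X_{k(s)}$. By cohomology
and base change \cite[Theorem~III.12.11]{Ha}, we get $M[1/a] = 0$. So $a^j M = 0$
for some $j$. On the other hand, the exact sequence
\[
M \xrightarrow{\ a\ } M \longrightarrow H^q(Z, \calN(m)\vert_Z) = 0
\]
shows that $M = aM$. Thus $M = a^j M = 0$.
\end{proof}

\begin{remark}\label{rem:nef}
Although we do not need it, the statement of \cite[Theorem~1.5]{Ke} follows at
once. Let $\LL$ be ample, and embed $X$ so that $\OO_X(1) = \LL^t$. Let $\calN$
be numerically effective on the closed fibers of $X \to \Spec A$. For $m > t m_0$
the sheaf $\LL^{m - t m_0} \otimes \calN$ is ample on those fibers \cite{Kl}, and
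hence ample on $X$ \cite[$\mathrm{III}_1$, 4.7.1]{EGA}. So
$\F \otimes \LL^m \otimes \calN$ has no higher cohomology.
\end{remark}

\section{Ample filters}\label{S:filters}

In this section we deduce Theorem~\ref{th:main}. Throughout, $X$ is proper over a
noetherian ring $A$, and $\{\LL_\alpha\}$ is a filter of invertible sheaves on
$X$. For a section $s$ of an invertible sheaf, $X_s$ denotes the open set where
$s$ does not vanish. The inclusion $X_s \to X$ is an affine morphism, so $X_s$ is
affine as soon as it is contained in an affine open set.

\begin{proposition}\label{prop:A4}
Condition \eqref{A4} implies \eqref{A1} and \eqref{A3}.
\end{proposition}
\begin{proof}
Since $X$ is proper and carries an ample invertible sheaf, it is a closed
subscheme of some $\PP^n_A$. Given a coherent $\F$, take $m_0$ from
Theorem~\ref{th:vanishing}. For $\alpha \gg 0$ the sheaf $\LL_\alpha(-m_0-n)$ is
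ample. For such $\alpha$, the sheaf $\G = \F \otimes \LL_\alpha$ satisfies
$H^q(X, \G(j)) = 0$ for $q > 0$ and $j \geq -n$. In particular \eqref{A1} holds.

For \eqref{A3} we use the familiar argument of Castelnuovo--Mumford regularity.
Let $j \geq 0$, and tensor the Koszul complex of the coordinates on $\PP^n_A$
with $\G(j+1)$. This gives an exact sequence
\[
0 \to \G(j-n) \to \dots \to \G(j)^{\oplus (n+1)} \to \G(j+1) \to 0
\]
of sheaves with no higher cohomology, which therefore stays exact on global
sections. So $H^0(X, \G)$ generates $\bigoplus_{j \geq 0} H^0(X, \G(j))$ over the
homogeneous coordinate ring of $\PP^n_A$. As $\G(j)$ is globally generated for
large $j$, so is $\G$.
\end{proof}

\begin{proposition}\label{prop:A3}
Condition \eqref{A3} implies \eqref{A4}.
\end{proposition}
\begin{proof}
Cover $X$ by finitely many affine open sets $U_i$, and let $\calI_i$ be the ideal
sheaf of the reduced complement of $U_i$. Let $\calH$ be invertible and write
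$\calM = \calH \otimes \LL_\alpha$. For $\alpha \gg 0$, all the sheaves
$\calI_i \otimes \calM$ are globally generated. Then for each $x \in U_i$ there
is a global section $s$ of $\calI_i \otimes \calM \subset \calM$ with
$x \in X_s \subset U_i$. So $X$ is covered by affine sets $X_s$ with
$s \in H^0(X, \calM)$, and this implies that $\calM$ is ample
\cite[II, 4.5.2]{EGA}.
\end{proof}

To treat \eqref{A2} we need a way to recognize ample sheaves on a scheme not yet
known to be projective. The following lemma is classical; its proof is the last
step in the usual proof of the Nakai criterion
\cite[Chapter~III]{Kl}, \cite[Theorem~1.2.23]{Laz}.

\begin{lemma}\label{lem:ample}
Let $\calM$ be an invertible sheaf on $X$. Suppose that for each integral closed
subscheme $V \subset X$, the sheaf $\calM\vert_V$ either is ample or has a
non-zero section $s$ with $V_s$ affine. Then $\calM$ is ample.
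\end{lemma}
\begin{proof}
By noetherian induction, assume that $\calM$ is ample on every closed subscheme
other than $X$. Ampleness can be tested on the reduced irreducible components
\cite[Exercise~III.5.7]{Ha}. So we may assume that $X$ is integral and that
$\calM$ has a section $s \neq 0$ with $X_s$ affine. Let $D$ be the zero scheme of
$s$, and consider
\[
0 \to \calM^{j-1} \xrightarrow{\ s\ } \calM^j \to \calM^j\vert_D \to 0.
\]
Since $\calM\vert_D$ is ample, the maps
$H^1(X, \calM^{j-1}) \to H^1(X, \calM^j)$ are surjective for large $j$. These are
noetherian modules, so the maps are eventually bijective. Hence, for large $j$,
all sections of the globally generated sheaf $\calM^j\vert_D$ lift to $X$.
Finitely many lifts, together with $s^j$, generate $\calM^j$ and define a
morphism $g \colon X \to \PP^t_A$.

Each reduced fiber of $g$ lies in $D$ or in $X_s$, and $\calM$ is ample on both.
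As $\calM^j$ is trivial on these proper fibers, they are finite. So $g$ is proper
and quasi-finite, hence finite, and $\calM^j = g^*\OO(1)$ is ample.
\end{proof}

\begin{proposition}\label{prop:A2}
Condition \eqref{A2} implies \eqref{A4}.
\end{proposition}
\begin{proof}
We may assume $X \neq \emptyset$. Choose a nonempty affine open set $U$, and let
$Z$ be its reduced complement, with ideal sheaf $\calI$. Condition \eqref{A2}
passes to closed subschemes. So by noetherian induction we may assume that
$\{\LL_\alpha\vert_Z\}$ satisfies \eqref{A4}, and hence \eqref{A3} by
Proposition~\ref{prop:A4}.

Let $\calH$ be invertible and write $\calM = \calH \otimes \LL_\alpha$. For
$\alpha \gg 0$, the sheaf $\calM\vert_Z$ is ample, the $\OO_Z$-module
$(\calI/\calI^2) \otimes \calM$ is globally generated, and
\[
H^0(X, \calI \otimes \calM) \to H^0(X, (\calI/\calI^2) \otimes \calM)
\]
is surjective. Fix any such $\alpha$. By Nakayama's Lemma, the global sections of
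$\calI \otimes \calM$ generate it on an open set $W \supset Z$.

Let $V \subset X$ be an integral closed subscheme. If $V \subset Z$, then
$\calM\vert_V$ is ample. The same is true if $V \subset U$, for then $V$ is
affine. In the remaining case $V$ meets both $U$ and $W$, so its generic point
$\eta$ lies in $U \cap W$. Thus some global section $s$ of
$\calI \otimes \calM \subset \calM$ does not vanish at $\eta$. Then
$s\vert_V \neq 0$, and $V_s$ is affine because it lies in $V \cap U$. By
Lemma~\ref{lem:ample}, $\calM$ is ample.
\end{proof}

It remains only to collect the implications.

\begin{proof}[Proof of Theorem~\ref{th:main}]
If $\calK$ is the kernel of a surjection $\F \to \G$, then \eqref{A1} gives
$H^1(X, \calK \otimes \LL_\alpha) = 0$ for $\alpha \gg 0$. So \eqref{A1} implies
\eqref{A2}. Propositions~\ref{prop:A2} and \ref{prop:A4} give
\eqref{A2} $\Rightarrow$ \eqref{A4} $\Rightarrow$ \eqref{A1}, while
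Propositions~\ref{prop:A4} and \ref{prop:A3} give
\eqref{A4} $\Leftrightarrow$ \eqref{A3}.
\end{proof}

\end{document}
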